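# The memory of the initial condition in one-dimensional spreading: exact relaxation and stretched exponential survival

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously how the initial medium affects critical spreading in one dimension. In the threshold transfer process (TTP), the non-order field is shown to decay with the same power as the order parameter, with amplitude ratio exactly $-p_c$. This slow relaxation does not make the survival exponent vary: when all sites are updated, the exponent is independent of the initial concentration. For a medium that stays frozen until it is reached, we consider critical directed percolation with a reduced probability of first infection. For every reduction, however small, we prove that the survival probability is a stretched exponential, so that no finite survival exponent exists. The stretching exponent is determined by ordinary directed percolation, and equals $1-\nu_\parallel/(\nu_\perp+\beta_s)\approx0.053$ if the usual exponents exist.

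## I. Introduction

In systems with infinitely many absorbing states, the fate of a single active seed depends on the state into which it spreads. Simulations of the pair contact process (PCP) and of the TTP give a survival probability $P(t)\sim t^{-\delta}$, with $\delta$ varying with the initial concentration [1,2]. Ódor, Mendes, Santos and Marques [3] found numerically that the non-order field has the same critical exponents as the order parameter, and attributed the variation of $\delta$ to its slow relaxation. They also reported a small shift of the PCP critical point, which later simulations did not support [4].

Their explanation rests on a description by directed percolation (DP) with memory [5,6]. In the model of Grassberger, Chaté and Rousseau [6], a site is infected with probability $p_0$ the first time and $p$ afterwards. For $p=p_c$ and very small $p_0$, Jiménez-Dalmaroni and Hinrichsen [7] predicted a stretched exponential from a quasi-static approximation, and supported it by simulations. The question is delicate, because the analogous random walk problem does have a continuously varying exponent [8]. The origin of the varying exponents was still described as open in [9].

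Rigorous work on the continuous-time version of this model covers subcritical and supercritical reinfection rates [10,11]. The critical results of [12] concern a different model, in which the rate is changed at the current edge of the cluster and there is no memory.

Here we first derive the TTP exponent equalities of [3] exactly, and show that they do not imply a varying $\delta$. Our main result is a proof of the prediction of [7], including its exponent, for every $0<p_0<p_c$. The proof uses the box-crossing theorem of Duminil-Copin, Tassion and Teixeira [13]. Its main step improves Durrett's inequality for the right edge [14] by a power of time. A constant factor is gained at each scale, as in proofs of strict inequalities between arm exponents [15].

Section II defines the models. Section III states the results and treats the TTP. Sections IV and V prove the main theorem, and Section VI discusses its scope.

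## II. The TTP and first-infection models

In the TTP each site of $\mathbb Z$ holds 0, 1 or 2 particles and is updated at the rings of a Poisson clock of rate one. A site in state 0 or 1 is reset to 1 with probability $p$, and to 0 otherwise. A site in state 2 is active, and gives one particle to each neighbour holding fewer than two. The densities of states 1 and 2 are $\rho_1$ and $\rho_2$.

The first-infection model lives on the points $(x,t)$ with $x+t$ even, with bonds $(x,t)\to(x\pm1,t+1)$. Each bond carries an independent uniform variable $U\in[0,1]$. It is *open* if $U\le p$ and *strong* if $U\le p_0$, where $p_0<p$.

An active site infects along a strong bond in all cases. It infects along any other open bond only if the target position has been active before. We start with only the origin active and visited, so the visited positions form an interval. $P(t)$ is the probability of activity at time $t$. Unless stated otherwise, $p$ equals the DP threshold $p_c$.

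By induction in time, the active and visited sets can only grow when the initial sets are enlarged or the variables $U$ are lowered. The Harris inequality [16] therefore applies to the process.

Two quantities of ordinary critical DP will appear:

- $w_t$, the width of a cluster of duration $t$, defined in Section IV A;
- $\pi(t)$, the probability that an open path in the half-plane $x\le0$ joins the origin to level $t$.

We put $h(t)=t\,\pi(t)$. Positive constants $c,C,\varepsilon$ may depend on $p_0$ and may change from line to line.

## III. Time dependent results

**Theorem 1 (TTP).**

(a) *For a translation invariant initial state, $\rho_2(t)\sim At^{-\alpha}$ implies $\rho_1(t)-p\sim-pAt^{-\alpha}$. In a translation invariant steady state, $\rho_1-p=-p\rho_2$.*

(b) *In a steady state, let $N_k$ count the sites in state $k$ in a block of length $L$, and let $\chi_k=\operatorname{Var}(N_k)/L$. With an absolute constant $C$,*
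$$p\sqrt{\chi_2}-C\le\sqrt{\chi_1}\le2\sqrt{\chi_2}+C .$$

(c) *Start with a 2 at the origin and independent 1's of concentration $\phi$ elsewhere. For $\phi,\phi',\epsilon\in(0,1)$ there is a constant $C$ such that every event $E$ determined by the history of the active sites satisfies*
$$\mathbb P_\phi(E)\le C\,\mathbb P_{\phi'}(E)^{1-\epsilon}.$$

Thus $\rho_1-p$ and $\rho_2$ share the exponents $\alpha$, $\beta$ and $\gamma$, while neither $\delta$ nor the survival threshold depends on $\phi$.

*Proof.* (a) Transfers conserve particles, so
$$\frac{d}{dt}(\rho_1+2\rho_2)=p-\rho_1-p\rho_2 .$$
This gives the steady state relation. With $u_0=\rho_1(0)+2\rho_2(0)-p$, it integrates to
$$\rho_1(t)-p=-2\rho_2(t)+(2-p)\int_0^te^{-(t-s)}\rho_2(s)\,ds+u_0e^{-t}. \tag{1}$$
For a power law, the integral is asymptotic to $\rho_2(t)$.

(b) The mass $M=N_1+2N_2$ has drift $pL-N_1-pN_2$ plus a bounded boundary current. Its jumps are bounded and have total rate $O(L)$. Stationarity of its variance gives $\operatorname{Cov}(M,N_1+pN_2)\le CL$. By the Cauchy–Schwarz inequality,
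$$(\sqrt{\chi_1}-p\sqrt{\chi_2})(\sqrt{\chi_1}-2\sqrt{\chi_2})\le C,$$
which implies the claim.

(c) Let $T_0=0$, and let $T_{x+1}$ be the first ring at $x$ after $T_x$. No transfer can involve a site $x>0$ before $T_x$. Its initial state is therefore irrelevant if its own clock rings before $T_x$.

The times $T_x$ form a Poisson process of rate one. Given these times, the sites $x>0$ fail to ring before $T_x$ independently, with probabilities $e^{-T_x}$. The number of such sites is thus Poisson with mean one. The same holds on the left, so their total number $S$ has all exponential moments.

Given the clocks and the reset variables, $E$ depends on only these $S$ initial states. Replacing $\phi'$ by $\phi$ multiplies its conditional probability by at most $b^S$, where $b=\max\{1/\phi',1/(1-\phi')\}$. Hölder's inequality completes the proof. ∎

The seed simulations of [2] update only the region already reached by the activity. By (c), any true variation of $\delta$ there requires this freezing of the medium, since the bulk relaxation (1) is present without it. The first-infection model isolates the effect of a frozen medium.

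**Theorem 2 (first-infection model).** *Let $p=p_c$ and $0<p_0<p_c$. Then, as $t\to\infty$,*
$$-\ln P(t)=\Phi(t)\,t^{o(1)},\qquad \Phi(t)=\max_{1\le s\le t}\ \min\Big\{\frac ts,\ \frac{w_s}{s\,\pi(s)}\Big\}. \tag{2}$$
*Moreover, there is $\varepsilon>0$ such that, for large $t$,*
$$t\,\pi(t)\le w_t\,t^{-\varepsilon},\qquad t^{\varepsilon}\le\Phi(t)\le t^{1/2-\varepsilon}. \tag{3}$$

No scaling hypothesis is made, and $\Phi$ does not depend on $p_0$. If $w_t=t^{\nu_\perp/\nu_\parallel+o(1)}$ and $\pi(t)=t^{-\beta_s/\nu_\parallel+o(1)}$, then (3) gives the strict inequality $\nu_\perp+\beta_s>\nu_\parallel$, and (2) becomes
$$P(t)=\exp\big(-t^{\kappa+o(1)}\big),\qquad \kappa=1-\frac{\nu_\parallel}{\nu_\perp+\beta_s}. \tag{4}$$
The series estimates $\nu_\parallel\approx1.73385$, $\nu_\perp\approx1.09685$ and $\beta_s\approx0.73371$ [17] give $\kappa\approx0.053$.

## IV. The motion of the front

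### A. Crossing estimates

Boxes have integer corners and are crossed by open oriented paths. Boxes with disjoint interiors share no bond.

We use Theorem 1.3 and Remark 2.5 of [13]. They provide integers $w_n$ with the following properties for large $n$.

- A left-right crossing of $[0,3w_n]\times[0,n]$ and a vertical crossing of $[0,w_n]\times[0,3n]$ each have probability at least $c$.
- For every $\Delta>1$, a left-right crossing of $[0,w_n]\times[0,\Delta n]$ and a vertical crossing of $[0,\Delta w_n]\times[0,n]$ each have probability at most $1-c_\Delta$.

The next lemma is essentially contained in [13].

**Lemma 1.**

(a) *There is $a>0$ with $c(n/m)^a\le w_n/w_m\le C(n/m)^{1-a}$ for $m\le n$.*

(b) *Fix $K$ and let $n$ be large. A box of width in $[w_n/K,Kw_n]$ and height in $[n/K,Kn]$ is crossed in each of the three directions with probability in $[c_K,1-c_K]$.*

(c) *For $k\ge1$, a $kw_n\times3n$ box is crossed horizontally with probability at most $Ce^{-ck}$. A box of width in $[w_n,2w_n]$ and height $kn$ is crossed vertically with probability between $e^{-Ck}$ and $Ce^{-ck}$.*

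*Proof.* Boxes in this proof are shifted by one unit where parity requires. The upper bounds in (c) follow by cutting the box into disjoint pieces. For the lower bound, stack $w_n\times3n$ boxes with overlaps of height $n$. Their vertical crossings are joined if each overlap is crossed in both horizontal directions.

Comparing (c) with the quoted lower bounds gives $w_n\le Cw_m$ for $n\le3m$, and $w_n>2w_m$ when $n/m$ is large. This proves the lower bound in (a).

For the upper bound, let $r_n$ be the right edge of DP started from the half-line $x\le0$. Horizontal and vertical crossings of a $3w_n\times n$ box and of its two outer thirds, respectively, give $\mathbb P(r_n\ge w_n/2)\ge c$. With (c), this shows that $\mathbb Er_n^+\asymp w_n$.

Also $\mathbb P(r_n\le-w_n)\ge c$. Indeed, it suffices that up to time $n$ the strip $[-4w_n,2w_n]$ has no vertical crossing, and the strips $[-4w_n,-3w_n]$ and $[0,w_n]$ have no left-right crossing. Since $r_{2n}$ is dominated by a sum of two independent copies of $r_n$,
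$$\mathbb Er_{2n}^+\le2\,\mathbb Er_n^+-cw_n\le(2-c)\,\mathbb Er_n^+ .$$
Iterating completes (a).

For (b), take $m$ to be a small fixed fraction of $n$. By (a) we can make $w_m\ll w_n/K$ and $(n/m)w_m\gg K^2w_n$. The quoted upper bounds at scale $m$ then apply, and a bounded stack gives a vertical crossing. For a horizontal crossing, use boundedly many boxes $[2iw_m,(2i+3)w_m]\times[im,(i+1)m]$. Their left-right crossings are joined by vertical crossings of the columns that consecutive boxes share. ∎

We round $w_n$ up to an even integer and set $w_n=2$ for small $n$. The lemma is unaffected. We also fix an even $B\ge4$ such that $w_n\ge2w_m$ whenever $n\ge Bm$.

The following **gluing rule** will be used repeatedly. Let $\lambda$ be an open path in the strip $[-2w_s,-w_s]$. Let $\sigma$ be an open path in $x\le0$ that starts in $[-w_s,0]$ during the lifetime of $\lambda$. Suppose both paths cover the times $[u,u+s]$.

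Either they meet by time $u+s$, or $\sigma$ stays to the right of $\lambda$ and every horizontal crossing of $[-2w_s,0]\times[u,u+s]$ meets both. A right-left crossing therefore guarantees a passage from $\sigma$ to $\lambda$ inside $[-2w_s,0]$. A left-right crossing guarantees a passage from $\lambda$ to $\sigma$.

Let $\pi(s,t)$ be the probability that an open path in $x\le0$ joins $[-w_s,0]\times[0,s]$ to level $t$. The next lemma is an oriented form of the usual quasi-multiplicativity [18].

**Lemma 2.** *For large even $s$ and $t\ge2s$, $\pi(s,t)\asymp\pi(t)/\pi(s)$. For all $s\le t$, $h(s)\le Ch(t)$. In particular, $h(t)\ge c$.*

*Proof.* Glue a half-plane path from $(0,-s)$ to level 0 onto a path $\lambda$ covering $[-s,2s]$. Then glue $\lambda$ onto the path defining $\pi(s,t)$. The Harris inequality gives $\pi(t)\ge\pi(t+s)\ge c\,\pi(s)\pi(s,t)$.

Conversely, let $\pi'$ be the probability that the origin reaches the left side or the top of the box $[-w_s,0]\times[0,s]$ from inside. The van den Berg–Kesten inequality [16] gives $\pi(t)\le\pi'\,\pi(s,t)$. Adding a vertical crossing of the box shows that $c\pi'\le\pi(s)$.

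Finally, with probability at least $c$, the box $[-w_t,0]\times[0,t]$ is crossed from right to left and $[-w_t,0]\times[0,2t]$ is crossed vertically. Then $\{0\}\times[0,t]$ is joined to level $2t$ in the half-plane, so $c\le(t/s+1)\,\pi(s,t)$. Hence $h(s)\le Ch(t)$. Monotonicity of $\pi$ extends this to all $s\le t$. ∎

### B. The cost of a failed infection

Consider the one-sided process $(\xi_t,W_t)$. Here $\xi_t$ is the active set, and all positions up to the *wall* $W_t$ count as visited. Let $X(t)$ be the largest value of $\mathbb E(W_t-W_0)$ over all initial states. By monotonicity, it is attained for $\xi_0=\{0,-2,-4,\dots\}$ and $W_0\in\{0,1\}$. By the Markov property, $X$ is subadditive.

**Lemma 3.** $X(t)\le Cw_t\,t^{-\varepsilon}$.

*Proof.* Let $H=\{-2,-4,\dots\}$, and let $r_n^A$ be the right edge of ordinary DP started from $A$. For $A\subset H$ put
$$D_n(A)=\mathbb E\big(r_n^{A\cup\{0\}}-r_n^A\big).$$
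Translation gives $D_n(H)=2$, and Durrett's inequality is $D_n(A)\ge2$. We show that $D_n(A)\ge t^\varepsilon$ for the sets that actually occur behind the wall.

Use the scales $\tau_j=B^j$ lying in $[t^{a/4},t^{a/2}]$. Their number is $m\ge c\ln t$. Put $v_j=w_{\tau_j}$, and let $K$ be a large integer.

- A set has a *gap* at scale $j$ if it misses some integer interval $[g-v_j,g+2v_j]\subset[-2Kv_j,-Kv_j]$. It is *porous* if it has gaps at $3m/4$ or more scales.
- A path $\gamma$ from the origin is *narrow* at scale $j$ if $|\gamma(u)|<Kv_j$ for $u\le2\tau_j$. It is *narrow* if this holds at $3m/4$ or more scales.

*Step 1: both properties are typical.* Fix a lattice point $(x,s)$ with $s\ge t^{a/2}$. Consider the points of level $s$ reached by open paths from level 0, with positions measured from $x$.

Take a $5v_j\times\tau_j$ box with its top on level $s$. With probability at least $c$, it has no vertical crossing and neither of its outer fifths is crossed inwards. The middle three fifths of its top are then not reached.

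The interval $[-2Kv_j,-Kv_j]$ holds $\lfloor K/5\rfloor$ such boxes, and all the boxes of all scales are independent. The reached set therefore fails to be porous with probability at most
$$2^m(1-c)^{\lfloor K/5\rfloor m/4}. \tag{5}$$

Next, let $d_j$ be the largest $|x|$ reached by the open cluster of the origin up to time $2\tau_j$, with $d=0$ before the first scale. Put $\zeta_j=(d_j-d_{j-1})/v_j$. By Lemma 1(c), $\zeta_j$ has a uniform exponential tail given the earlier $\zeta$'s. Since $v_{j+1}\ge2v_j$, we have $\sum_jd_j/v_j\le2\sum_j\zeta_j$. An open path that is not narrow thus forces $\sum_j\zeta_j\ge Km/8$, which has probability at most
$$(Ce^{-cK})^m. \tag{6}$$

The constants so far do not depend on $K$. We fix $K$ so that (5) and (6) are below $t^{-3}$ for large $t$.

*Step 2: $D_n(A)\ge t^\varepsilon$ for porous $A$ and $t\le n\le2t$.* Let $\Gamma$ be the rightmost open path from the origin to level $n$, when one exists. Given a path $\gamma$, call a bond a *left bond* if one of its ends is strictly left of $\gamma$. Left bonds are independent of the event $\Gamma=\gamma$.

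For $y\le\gamma(n)$ with $y+n$ even, let $E_A$ be the event that no open path of left bonds joins $A$ to $\gamma$ or to $[y,\infty)\times\{n\}$. On $\Gamma=\gamma$, this is the event $r_n^A<y$. Hence
$$D_n(A)=2\sum_\gamma\mathbb P(\Gamma=\gamma)\sum_{y}\mathbb P(E_A). \tag{7}$$

Disjoint columns of width $w_t$ are crossed up to time $2t$ independently, each with probability at least $c$. So $\mathbb E(r_n^H)^2\le Ct^2$. By the Cauchy–Schwarz inequality and (6), the paths that are not narrow contribute at most $Ct^{-1/2}$ to $D_n(H)=2$. The narrow paths therefore contribute at least 1, and it suffices to prove
$$\mathbb P(E_H)\le e^{-cm}\,\mathbb P(E_A)\qquad\text{for narrow }\gamma. \tag{8}$$

There are at least $m/2$ scales at which $A$ has a gap and $\gamma$ is narrow. At such a scale, dropping the index $j$, define the *corridor* as the union of
$$V=[g,g+v]\times[0,2\tau],\qquad V'=[g,Kv]\times[\tau,2\tau].$$
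Call the corridor *shielded* if the open left bonds contain none of the following:

- a left-right crossing of $[g-v,g]\times[0,2\tau]$;
- a right-left crossing of $[g+v,g+2v]\times[0,\tau]$;
- a vertical crossing of $[g+v,Kv]\times[\tau/2,\tau]$.

A path of left bonds from $A$ starts outside $[g-v,g+2v]$ and stays left of $Kv$ until time $2\tau$. It must make one of these three crossings to enter the corridor. So $E_A$ does not depend on the bonds of a shielded corridor.

Call the corridor *conducting* if $V$ is crossed vertically and open left bonds in $V'$ join the left side of $V'$ to $\gamma$. A conducting corridor joins $H$ to $\gamma$, and so excludes $E_H$.

By Lemma 1(b) and the Harris inequality, shielding and conducting each have probability at least some $c_1>0$. They use disjoint bonds. Different scales also use disjoint bonds, because the boxes of all smaller scales lie in $[-Kv,Kv]\times[0,\tau/2]$.

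Let $J$ be the number of shielded corridors. Reveal the bonds outside the corridors, and then those of the unshielded corridors. This decides $E_A$ and $J$. Each shielded corridor still conducts independently with probability at least $c_1$. Therefore
$$\mathbb P(E_H)\le\mathbb E\big[1_{E_A}(1-c_1)^J\big]\le\mathbb P(E_A)\,\mathbb E(1-c_1)^J\le\mathbb P(E_A)\,(1-c_1^2)^{m/2}.$$
The middle step is the Harris inequality, since $E_A$ is decreasing in the set of open bonds and $(1-c_1)^J$ is increasing. This proves (8).

*Step 3: counting failures.* A *failure* occurs at time $s$ if the wall site is active at time $s-1$ and its rightward bond is open but not strong. The expected number of failures up to time $t$ is
$$\frac{p_c-p_0}{p_0}\,\mathbb E(W_t-W_0). \tag{9}$$

A step of the process is an ordinary DP step, except that a failure removes the rightmost particle, at $x=W_{s-1}+1$. Start from the half-line, run the process up to time $t$, and continue with ordinary DP up to time $2t$. Let $\tilde r$ be the final right edge. Replacing the ordinary steps by modified ones, in chronological order, gives
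$$\mathbb Er_{2t}-\mathbb E\tilde r=\sum_{s=1}^t\mathbb E\big[1_{\{\text{failure at }s\}}\,D_{2t-s}(\xi_s-x)\big]. \tag{10}$$

Here $\mathbb Er_{2t}\le Cw_t$. Also $\mathbb E\tilde r\ge-Cw_t$, because vertical crossings of columns in $x\le0$ are unaffected by the wall.

By Step 2, the expected number of failures with $\xi_s-x$ porous is thus at most $Cw_tt^{-\varepsilon}$. Failures can occur at no more than $t(t+1)$ lattice points. By Step 1, the expected number of the other failures is at most $t^{a/2}+t(t+1)t^{-3}$. Since $w_t\ge ct^a$, the lemma follows from (9). ∎

### C. The speed of the wall

Lemma 3 says that the wall barely moves on the scale of the cluster. We now use this to justify the quasi-static picture of [7].

For lower bounds we need a *driven* process of duration $t$. It is the one-sided process in which the lattice points of the line $x=W_0-3w_t$ are always active, and nothing else is active initially. Let $Y(t)$ be the smaller of its two expected advances, for $W_0=0$ and $W_0=1$. It is positive for large $t$.

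We use the following **comparison**. Suppose that a path $\lambda$ is active in a one- or two-sided process during some time interval. Run a driven process on the same bonds during that interval. Let its source be weakly left of $\lambda$, and let its wall start weakly left of the actual right wall. Then its wall never overtakes the actual one. Indeed, by induction in time, each of its active sites to the right of $\lambda$ is also active in the actual process.

Apply this to the half-line process and a vertical crossing of $[-2w_t,-w_t]\times[0,t]$. By the Harris inequality, both expected advances of the driven process are at most $CX(t)$.

**Lemma 4.** $X(t)=h(t)\,t^{o(1)}$ *and* $Y(t)=h(t)\,t^{o(1)}$.

*Proof.* Fix $R\ge10B$, and let $s$ be an even integer nearest to $t/R$. Divide time into blocks $[is,(i+1)s]$. The constants $c,C$ below do not depend on $R$.

By subadditivity and Lemma 3, $X(t+s)/w_s\to0$ as $t\to\infty$. So the wall stays in $[0,w_s]$ with probability $1-o(1)$. This holds up to time $t+s$ for the half-line process, and up to time $t$ for the driven one.

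*Upper bound.* In the half-line process, the wall can advance during a block only after the wall site has been active in that block. From that moment on, the expected advance within the block is at most $X(s)$.

If the wall stays in $[0,w_s]$, such activity requires an open path in $x\le w_s$ from level 0 to $[0,w_s]\times[is,(i+1)s]$. For $i\ge1$, time reversal and Lemma 2 bound its probability by
$$\pi\big(s,(i+1)s\big)\le\frac{C\,h((i+1)s)}{(i+1)\,h(s)}\le\frac{C\,h(t)}{(i+1)\,h(s)} .$$
Sum over the at most $R+1$ blocks, and use $h(t)/h(s)\ge c$ to absorb the first block and the errors. For large $t$,
$$\frac{X(t)}{h(t)}\le C\ln R\;\frac{X(s)}{h(s)}. \tag{11}$$

*Lower bound.* Consider the driven process and a block contained in $[t/2,t]$. Let $Q_i$ be the event that an open path in $x\le0$ starts on the source line and then crosses the whole block inside $[-2w_s,-w_s]$. Such a path is active.

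To construct it, reverse time about $is$. Take a path $\lambda$ in that strip covering $[-s,2s]$. Glue it onto a half-plane path from $[-w_s,0]\times[0,s]$ to level $\lfloor t/2\rfloor$. Add a right-left crossing of $[-3w_t,0]\times[\lceil t/4\rceil,\lfloor t/2\rfloor]$. The glued path either reaches the source line or meets this crossing, which leads there. Hence
$$\mathbb P(Q_i)\ge c\,\pi(s,t)\ge c\,\pi(t)/\pi(s)\ge c/R .$$

Let $Z_i$ be the advance of a fresh driven process of duration $s$, started at time $is$ with its wall at $W_{is}$. On $Q_i\cap\{W_{is}\le w_s\}$, the comparison shows that the actual advance in the block is at least $Z_i$.

Given the past, $Q_i$ and $Z_i$ are increasing in the bonds of the block, and $Z_i$ has mean at least $Y(s)$. The expected advance in the block is therefore at least $Y(s)\,[\mathbb P(Q_i)-o(1)]$. There are at least $t/4s$ such blocks. For large $t$,
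$$\frac{Y(t)}{h(t)}\ge c\,\frac{Y(s)}{h(s)}. \tag{12}$$

A bounded scale is reached after at most $\ln t/\ln(R/2)$ iterations of (11) or (12). The accumulated factors are powers of $t$ whose exponents tend to zero as $R\to\infty$. Together with $Y\le CX$, this proves the lemma. ∎

## V. The survival probability

We now prove Theorem 2. Lemmas 3 and 4 give the first inequality in (3). The choice $s=\lfloor\sqrt t\rfloor$ then gives $\Phi(t)\ge t^\varepsilon$. Since $w_s/h(s)\le Cs^{1-a}$, we also have $\Phi(t)\le Ct^{(1-a)/(2-a)}$. It remains to prove (2).

*Upper bound on $P(t)$.* Fix $s\le t$, and put $\ell=\lceil4X(s)\rceil$ and $k=\lfloor w_s/\ell\rfloor$. To pass $w_s$, the right end of the visited interval must make $k$ successive advances of length $\ell$.

By monotonicity and Markov's inequality, each advance takes more than $s$ steps with conditional probability at least $3/4$. By Hoeffding's inequality, all $k$ are completed by time $ks/2$ with probability at most $e^{-k/8}$. The same holds at the left end.

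Otherwise, a surviving cluster crosses the strip $[-w_s,w_s]$ up to time $\min\{t,ks/2\}$. Lemma 1(c) gives
$$P(t)\le C\exp\Big(-c\min\Big\{\frac ts,\frac{w_s}{X(s)+1}\Big\}\Big).$$
Using Lemma 4 and $h\ge c$, and optimizing over $s$, we obtain $-\ln P(t)\ge\Phi(t)\,t^{-o(1)}$.

*Lower bound on $P(t)$.* Call a state *$s$-ready* if the visited interval has length at least $2w_s$ and its right end is active. Let $s$ be a large power of $B$, and move that end to the origin. Consider four increasing events:

1. The origin is joined to level $s$ in $x\le0$.
2. A path $\lambda$ crosses $[-2w_s,-w_s]\times[0,2s]$ vertically.
3. The box $[-2w_s,0]\times[0,s]$ is crossed from right to left.
4. The driven process run during $[s,2s]$, with its wall starting at 0, advances by at least $Y(s)/2$.

The first three make $\lambda$ active during $[s,2s]$, since the gluing takes place on visited positions. The fourth has probability at least $Y(s)/2s$, since the advance is at most $s$.

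By the comparison, the right end advances by $\lceil Y(s)/2\rceil$ with probability at least
$$c\,\pi(s)\,Y(s)/s\ge s^{-3}. \tag{13}$$
At the moment it completes this advance, the state is again $s$-ready.

Let $\tau$ be the largest power of $B$ strictly below $t/\Phi(t)$. By the definition of $\Phi$, we have $w_s/h(s)\le\Phi(t)$ for all $s\le\tau$. The number of successive advances needed to turn an $s$-ready state into a $Bs$-ready one is thus at most
$$1+4w_{Bs}/Y(s)\le\Phi(t)\,t^{o(1)} .$$

The seed becomes ready at a fixed large scale with positive probability, and there are $O(\ln t)$ scales. By (13) and the strong Markov property, it becomes $\tau$-ready with probability at least $\exp(-\Phi(t)t^{o(1)})$.

From a $\tau$-ready state, use the first three events with $\lambda$ extended to duration $t$. By Lemma 1(c), the process survives a further time $t$ with probability at least $c\,\pi(\tau)e^{-Ct/\tau}$. Since $t/\tau\le B\Phi(t)$, this proves (2). ∎

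Two consequences follow.

*Gradually fading memory.* Let the transmission probability depend on the past in any way, provided it is at most $p_0<p_c$ for unvisited targets and at most $p_c$ for all others. Built from the same variables $U$, this process is contained in ours. Hence $P(t)\le\exp(-\Phi(t)t^{-o(1)})$, however fast or slowly the memory fades.

*Ultimate survival.* Fix $p_0<p_c$ and let $p>p_c$. Survival to time $t$ depends on $t(t+1)$ bonds, each of which is strong, merely open, or closed. Raising $p_c$ to $p$ multiplies the probability of each state by at most $1+(p-p_c)/(p_c-p_0)$. Taking $t=\lfloor(p-p_c)^{-1/2}\rfloor$ in Theorem 2 gives
$$P(\infty)\le C\exp\big[-(p-p_c)^{-\varepsilon}\big]. \tag{14}$$
The power law $P(\infty)\sim(p-p_c)^{\beta'}$ of the generalized scaling theory [2] therefore fails in this model for every finite $\beta'$.

## VI. Conclusions

In the TTP, the critical behaviour of the non-order field observed in [3] follows from the particle balance, which also fixes its amplitude. It does not by itself make spreading non-universal.

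A frozen, less susceptible medium has a stronger effect than a change of exponent. In the first-infection model, any reduction of $p_0$ below $p_c$ destroys the power law and makes all moments of the lifetime finite.

Since $t^{0.053}$ grows by only about 13% per decade, the decay (4) is easily mistaken for a power law with a parameter-dependent exponent. This suggests that the exponents measured below the natural concentration, in the PCP and in the frozen TTP, are effective ones. We have not proved this, because our argument uses monotonicity and the box-crossing property, which are not available for those models. The case $p_0>p_c$ and the damage spreading results of [3] are not treated here.
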